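\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\ol}{\overline}

\begin{document}

\title{A short construction of bubble towers\\
for two-dimensional singular Liouville systems}
\author{Claude}
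\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Battaglia and Pistoia proved that, on a suitably symmetric planar
domain $\Omega\ni0$, the system
\[
\begin{cases}
-\Delta v_1=2\lambda_1e^{v_1}-a\lambda_2e^{v_2}-2\pi(\alpha_1-2)\dirac_0&\text{in }\Omega\\
-\Delta v_2=2\lambda_2e^{v_2}-b\lambda_1e^{v_1}-2\pi(\alpha_2-2)\dirac_0&\text{in }\Omega\\
v_1=v_2=0&\text{on }\partial\Omega
\end{cases}
\]
with $a,b,\alpha_1,\alpha_2>0$ has solutions which form a tower of bubbles at the
origin as $\lambda_1,\lambda_2\to0$, with local masses given by Chebyshev
polynomials. We give a short, self-contained proof of their theorem in its full
range of parameters.

\noindent We require the remainder to vanish at the origin like a small power of
$|x|$. This excludes the dilation modes of all the bubbles at once, and the
linearized problem has a uniformly bounded inverse. Two constants are left free on
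the boundary. They are determined, together with the remainder, by one application
of Schauder's theorem.
\end{abstract}

\section{Introduction}

The subject of this note is the Dirichlet problem
\begin{equation}\label{sing}
\begin{cases}
-\Delta v_i=\displaystyle\sum_{j=1}^2a_{ij}\lambda_je^{v_j}-2\pi(\alpha_i-2)\dirac_0&\text{in }\Omega\\
v_i=0&\text{on }\partial\Omega
\end{cases}
\quad(i=1,2),\qquad
(a_{ij})=\begin{pmatrix}2&-a\\-b&2\end{pmatrix}.
\end{equation}
Here $\Omega\subset\R^2$ is a smooth bounded domain with $0\in\Omega$, and
$\dirac_0$ is the Dirac mass at the origin. The numbers $a,b,\alpha_1,\alpha_2>0$ are
fixed, while $\lambda_1,\lambda_2>0$ are small. The family \eqref{sing} contains
the Toda systems $A_2$, $B_2$, $G_2$, which arise in Chern--Simons theory
(see \cite{yang}), and the sinh-Poisson equation.

Let $G$ be the Green's function of $-\Delta$ in $\Omega$ with Dirichlet conditions.
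The substitution $u_i=v_i+2\pi(\alpha_i-2)G(\cdot,0)$ turns \eqref{sing} into
\begin{equation}\label{reg}
\begin{cases}
-\Delta u_i=\displaystyle\sum_{j=1}^2a_{ij}\lambda_jh_je^{u_j}&\text{in }\Omega\\
u_i=0&\text{on }\partial\Omega
\end{cases}
\qquad\text{where}\quad h_j:=e^{-2\pi(\alpha_j-2)G(\cdot,0)}.
\end{equation}
The local masses at the origin of a family of solutions are
\[
m_i(0):=\lim_{r\to0}\lim_{\lambda\to0}\lambda_i\int_{B_r(0)}h_ie^{u_i},
\qquad\lambda=(\lambda_1,\lambda_2).
\]

Their possible values were studied by Jost, Lin and Wang \cite{jlw} and by Lin, Wei
and Zhang \cite{lwz} for the $A_2$ system, and by Jost, Wang, Ye and Zhou
\cite{jwyz} for the sinh-Poisson equation. Solutions attaining such values were
built as towers of singular Liouville bubbles by Grossi and Pistoia \cite{gp},
Musso, Pistoia and Wei \cite{mpw} and Pistoia and Ricciardi \cite{pr}. Battaglia
and Pistoia \cite{bp} then treated \eqref{sing} for arbitrary
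$a,b,\alpha_1,\alpha_2$. Their method, a contraction in $H^1_0$ with a linear
estimate that loses a logarithm, is also the basis of the recent work of Hu and Zhu
\cite{hz} on surfaces. For Cartan matrices, Nie \cite{nie1,nie2} obtains the masses
from explicit radial solutions in the plane. That approach rests on integrability and
does not address the Dirichlet problem in $\Omega$.

Our aim is a simpler proof of the theorem of \cite{bp}, which we now state.
Put $P_0:=0$ and, for $\ell\in\N=\{1,2,\dots\}$,
\begin{equation}\label{beta}
P_\ell(t):=\prod_{i=1}^{\left[\frac{\ell-1}2\right]}\Big(t-2-2\cos\frac{2\pi i}\ell\Big),
\qquad
\beta_\ell:=\begin{cases}
\alpha_1P_\ell(ab)+a\alpha_2P_{\ell-1}(ab)&\ell\text{ odd}\\
b\alpha_1P_\ell(ab)+\alpha_2P_{\ell-1}(ab)&\ell\text{ even},
\end{cases}
\end{equation}
where an empty product equals $1$. Let
$k_{\max}:=\sup\{k:\beta_1,\dots,\beta_k>0\}\in\N\cup\{+\infty\}$.

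\begin{definition}\label{compatible}
Given $k$, the domain $\Omega$ is \emph{compatible} if, for some $\mm\in\N$, it is
invariant under the rotation of angle $2\pi/\mm$ about the origin and
$\beta_\ell\notin2\mm\N$ for $\ell=1,\dots,k$. A function invariant under this
rotation is called \emph{symmetric}.
\end{definition}

\begin{theorem}[Battaglia--Pistoia]\label{main}
Fix $k\in\N$ with $k\le k_{\max}$, a number $\gamma>0$ and a compatible domain
$\Omega$. There is $\ol\lambda>0$ such that \eqref{reg} has a symmetric solution
$u=u_\lambda$ for every $\lambda\in(0,\ol\lambda)^2$ which, in the case
$k=k_{\max}$, also satisfies
\begin{equation}\label{cond}
\lambda_2\le\lambda_1^{\frac{\gamma-\beta_{k+1}}{\beta_k}}\quad\text{if $k$ is odd},
\qquad
\lambda_1\le\lambda_2^{\frac{\gamma-\beta_{k+1}}{\beta_k}}\quad\text{if $k$ is even}.
\end{equation}
As $\lambda\to0$ in this range, the local masses are
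\begin{equation}\label{mass}
m_1(0)=2\pi\sum_{\substack{1\le\ell\le k\\\ell\text{ odd}}}\beta_\ell,\qquad
m_2(0)=2\pi\sum_{\substack{1\le\ell\le k\\\ell\text{ even}}}\beta_\ell,
\end{equation}
and
\begin{equation}\label{green}
u_1\to[2m_1(0)-am_2(0)]\,G(\cdot,0),\qquad u_2\to[2m_2(0)-bm_1(0)]\,G(\cdot,0)
\end{equation}
weakly in $W^{1,q}(\Omega)$ for every $q<2$ and strongly in
$C^\infty_{\rm loc}(\Omega\setminus\{0\})$.
\end{theorem}

\begin{remark}
In \cite{bp}, $\mm$ is the least common multiple of integers $\mm_\ell$ with
$\beta_\ell/\mm_\ell\notin2\N$, one for each even integer among
$\beta_1,\dots,\beta_k$. Such an $\mm$ satisfies Definition \ref{compatible}, and
conversely one can take $\mm_\ell=\mm$. So the hypothesis is the same. If no
$\beta_\ell$ is an even integer, then $\mm=1$ is allowed and $\Omega$ is arbitrary.
The limits \eqref{green} refer to the form \eqref{reg} of the system; for
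\eqref{sing} one subtracts $2\pi(\alpha_i-2)G(\cdot,0)$.
\end{remark}

\begin{remark}
The long part of \cite{bp} is the linear theory. Each bubble has a dilation mode
$\frac{1-|y|^{\beta_\ell}}{1+|y|^{\beta_\ell}}$. To control these $k$ modes in
$H^1_0$, the authors test the equation against two families of projected functions
and solve two triangular systems, before concluding with Green's representation
formula.

We look instead for a remainder $\phi$ with $|\phi(x)|\le C|x|^\sigma$, where
$\sigma>0$ is small. This bound keeps its form under rescaling, and a dilation mode
violates it because it does not vanish at the origin. Hence every blow-up limit in
the linear theory is zero. In exchange for imposing $\phi(0)=0$, we can prescribe
$\phi$ on $\partial\Omega$ only up to a constant in $\R^2$, and we absorb this constant
into two free parameters of the ansatz.

The same weight makes the quadratic term small for every \emph{bounded} $\phi$, since
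the bubbles live where $|x|^\sigma$ is small. So the ansatz need only match the
boundary condition up to $O(1)$, and neither projected bubbles nor the Robin function
appear. The argument is also uniform in $\lambda$: we never assume that
$\log\lambda_1$ and $\log\lambda_2$ are comparable.
\end{remark}

\begin{remark}
The profile of the tower and the exponents $\beta_\ell$ are those of \cite{bp},
which builds on \cite{gp,mpw}. Power weights that avoid the indicial roots, combined
with a finite-dimensional adjustment of parameters, are a classical gluing device.
See Mazzeo and Pacard \cite{mp} and, for the Liouville equation, Baraket and Pacard
\cite{bapa}. Proving a uniform linear estimate by contradiction and rescaling is
standard too, see \cite{mp,dkm}. The Fourier analysis in the Appendix is adapted from
\cite{bapa,dem,bp}. For Cartan matrices, a piecewise linear picture in $\log|x|$ like
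that of Lemma \ref{shape} appears in \cite{nie2}. What we add is the observation that
a single weight $|x|^\sigma$ handles the whole tower.

No result of these papers is used. We rely only on basic elliptic theory, the Fredholm
alternative and Schauder's fixed point theorem, for which see \cite{gt}.
\end{remark}

\begin{example}
For the $A_2$ system, $a=b=1$, we have
$(\beta_1,\dots,\beta_4)=(\alpha_1,\alpha_1+\alpha_2,\alpha_2,-\alpha_1)$. Thus
$k_{\max}=3$, and the masses are $2\pi(\alpha_1,0)$,
$2\pi(\alpha_1,\alpha_1+\alpha_2)$ and $2\pi(\alpha_1+\alpha_2,\alpha_1+\alpha_2)$.
For the sinh-Poisson equation, $a=b=\alpha_1=\alpha_2=2$, we have
$\beta_\ell=4\ell-2$ and every $k$ is allowed.
\end{example}

Section \ref{sec:ansatz} introduces the ansatz and the norms. Section
\ref{sec:proof} derives Theorem \ref{main} from the error estimates of Section
\ref{sec:errors} and the linear theory of Section \ref{sec:linear}. Compatibility is
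what allows us to apply the Liouville-type result of Appendix \ref{sec:appendix}.

\section{The ansatz}\label{sec:ansatz}

Indices of objects attached to the two components (such as $a_{ij}$, $\lambda_i$,
$\tau_i$, $W_i$, $\phi_i$) are read modulo $2$, and $\ell\equiv i$ means that $\ell$
and $i$ have the same parity. For instance, $\lambda_k=\lambda_1$ if $k$ is odd. Put
$\kappa_\ell:=-a_{\ell+1,\ell}$, which is $b$ for odd $\ell$ and $a$ for even $\ell$.
With $\beta_0:=-\alpha_2$, the numbers \eqref{beta} satisfy
\begin{equation}\label{rec}
\beta_1=\alpha_1,\qquad\beta_{\ell+1}+\beta_{\ell-1}=\kappa_\ell\beta_\ell\quad(\ell\ge1).
\end{equation}
This is checked in Subsection \ref{sec:cheb}.

Let $\mu_\ell:=\beta_\ell^2$ for $1\le\ell\le k$ and $\mu_0=\mu_{k+1}:=1$. Given a
parameter $\tau\in\R^2$, we define monomials $z_\ell=e^{q_\ell}|x|^{\beta_\ell}$,
$0\le\ell\le k+1$, starting from the last two:
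\begin{gather}
\mu_kz_k^{-1}=\lambda_ke^{\tau_k}|x|^{-\beta_k},\qquad
\mu_{k+1}z_{k+1}=\lambda_{k+1}e^{\tau_{k+1}}|x|^{\beta_{k+1}},\label{zend}\\
\mu_{\ell+1}z_{\ell+1}=\mu_{\ell-1}z_{\ell-1}^{-1}\,z_\ell^{\kappa_\ell}
\qquad(\ell=k,\dots,1).\label{zrec}
\end{gather}
The powers of $|x|$ in \eqref{zrec} agree by \eqref{rec}. For $1\le\ell\le k$ we write
$z_\ell=(|x|/\delta_\ell)^{\beta_\ell}$, that is $\delta_\ell:=e^{-q_\ell/\beta_\ell}$,
and set
\[
s_\ell:=\min\{z_\ell,z_\ell^{-1}\}=e^{-\beta_\ell\left|\log(|x|/\delta_\ell)\right|},
\qquad
K_\ell:=\Delta\log(1+z_\ell)=\frac{\beta_\ell^2}{|x|^2}\,\frac{s_\ell}{(1+s_\ell)^2}.
\]
The function $K_\ell$ is the density of the $\ell$-th bubble. Clearly
\begin{equation}\label{K}
\int_{B_r(0)}K_\ell=\frac{2\pi\beta_\ell}{1+(\delta_\ell/r)^{\beta_\ell}},
\qquad\text{and}\qquad
K_\ell\le\beta_\ell^2\,\delta_\ell^{-\eta}|x|^{\eta-2}\quad\text{whenever }|\eta|\le\beta_\ell.
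\end{equation}

The approximate solution $W=W_\tau=(W_1,W_2)$ of \eqref{sing} is defined by
\begin{equation}\label{W}
\lambda_1|x|^2e^{W_1}=\mu_1z_1\prod_{\ell=1}^k(1+z_\ell)^{-a_{1\ell}},\qquad
\lambda_2|x|^2e^{W_2}=\mu_0z_0^{-1}\prod_{\ell=1}^k(1+z_\ell)^{-a_{2\ell}}.
\end{equation}
Since $\beta_1=\alpha_1$ and $\beta_0=-\alpha_2$, the function
$W_i-(\alpha_i-2)\log|x|$ is continuous and
\begin{equation}\label{eqW}
-\Delta W_i=\sum_{\ell=1}^ka_{i\ell}K_\ell-2\pi(\alpha_i-2)\dirac_0.
\end{equation}

\subsection{The concentration parameters and the weight}

From now on $|\tau|\le R$, with $R$ to be chosen in Section \ref{sec:proof}. By
``$\lambda$ small'' we mean that $\lambda$ is as in Theorem \ref{main}, with
$\ol\lambda$ small depending on $R$. All limits as $\lambda\to0$ are uniform in $\tau$.

\begin{lemma}\label{scales}
As $\lambda\to0$ we have $\delta_k\to0$. Moreover, there is $\theta\in(0,1]$,
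independent of $R$, such that for $\lambda$ small $\delta_1<\dots<\delta_k<1$ and
\[
\frac{\delta_\ell}{\delta_{\ell+1}}\le\delta_1^\theta\quad(1\le\ell<k),\qquad
\frac1{z_0(\delta_1)}\le\delta_1^\theta,\qquad z_{k+1}(\delta_k)\le\delta_1^\theta.
\]
\end{lemma}

\begin{proof}
Let $L_i:=\log\frac1{\lambda_i}$ and $\Lambda:=L_1+L_2$. Below, only the terms $O(1)$
depend on $R$. By \eqref{zend} and \eqref{zrec},
\[
q_k=L_k+O(1),\qquad q_{k+1}=-L_{k+1}+O(1),\qquad
q_{\ell+1}+q_{\ell-1}=\kappa_\ell q_\ell+O(1).
\]
Hence $\delta_k\to0$ and $\log\frac1{\delta_1}=q_1/\beta_1\le C\Lambda$ for $\lambda$
small. Up to $O(1)$, the $q_\ell$ obey the same recurrence as the $\beta_\ell$. So the
discrete Wronskian $D_\ell:=\beta_{\ell+1}q_\ell-\beta_\ell q_{\ell+1}$ satisfies
$D_\ell-D_{\ell-1}=O(1)$, and therefore
\[
D_\ell=D+O(1)\quad(0\le\ell\le k),\qquad D:=\beta_{k+1}L_k+\beta_kL_{k+1}.
\]
We claim that $D\ge c\Lambda$ for some $c>0$. If $k<k_{\max}$, this holds because
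$\beta_k,\beta_{k+1}>0$. If $k=k_{\max}$, then \eqref{cond} says that $D\ge\gamma L_k$,
and so also $\beta_kL_{k+1}\le(1+|\beta_{k+1}|/\gamma)D$. Finally,
\[
\log\frac{\delta_{\ell+1}}{\delta_\ell}=\frac{D_\ell}{\beta_\ell\beta_{\ell+1}},\qquad
\log z_0(\delta_1)=\frac{D_0}{\beta_1},\qquad
\log\frac1{z_{k+1}(\delta_k)}=\frac{D_k}{\beta_k}.
\]
For $\lambda$ small these quantities are all at least $c'\Lambda$, with $c'>0$
independent of $R$. We take $\theta:=\min\{1,c'/C\}$.
\end{proof}

We split $\ol\Omega\setminus\{0\}$ into the regions
\[
A_0:=\{|x|\le\delta_1\},\qquad A_j:=\{\delta_j\le|x|\le\delta_{j+1}\}\quad(1\le j<k),
\qquad A_k:=\{|x|\ge\delta_k\},
\]
and put $\Pi_i:=\prod_{\ell=1}^k(1+s_\ell)^{-a_{i\ell}}$. Since $0\le s_\ell\le1$, the
function $|\log\Pi_i|$ is bounded by a constant depending only on $a,b,k$.

\begin{lemma}\label{shape}
In $A_j$, $0\le j\le k$, we have
\[
\lambda_j|x|^2e^{W_j}=\mu_jz_j^{-1}\,\Pi_j,\qquad
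\lambda_{j+1}|x|^2e^{W_{j+1}}=\mu_{j+1}z_{j+1}\,\Pi_{j+1}.
\]
\end{lemma}

\begin{proof}
For $j=0$ this is \eqref{W}. In passing from $A_{j-1}$ to $A_j$, the factor $1+z_j$
changes from $1+s_j$ to $z_j(1+s_j)$. So the monomial $\mu_jz_j$ in front of $\Pi_j$
is multiplied by $z_j^{-2}$ and becomes $\mu_jz_j^{-1}$. The monomial
$\mu_{j-1}z_{j-1}^{-1}$ in front of $\Pi_{j-1}=\Pi_{j+1}$ is multiplied by
$z_j^{\kappa_j}$ and becomes $\mu_{j+1}z_{j+1}$, by \eqref{zrec}.
\end{proof}

In particular, by \eqref{zend}, the function $g_\tau:=\tau-W_\tau$ is given in $A_k$ by
\begin{equation}\label{g}
(g_\tau)_k=(2+\beta_k)\log|x|-\log\Pi_k,\qquad
(g_\tau)_{k+1}=(2-\beta_{k+1})\log|x|-\log\Pi_{k+1}.
\end{equation}
For $\lambda$ small $\partial\Omega\subset A_k$, and thus
\begin{equation}\label{gbound}
\|g_\tau\|_{L^\infty(\partial\Omega)}\le C_1,\qquad
\text{with $C_1$ independent of $\lambda$, $\tau$ and $R$}.
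\end{equation}

We now fix the weight and the norms:
\begin{equation}\label{sigma}
\sigma:=\frac\theta8\min\{1,\alpha_2,\beta_1,\dots,\beta_k\},\qquad
\|\phi\|:=\sup_{\Omega\setminus\{0\}}\frac{|\phi(x)|}{|x|^\sigma},\qquad
\|f\|_*:=\sup_{\Omega\setminus\{0\}}\frac{|f(x)|}{|x|^{\sigma-2}}.
\end{equation}
Let $X$ be the space of symmetric $\phi\in C(\ol\Omega;\R^2)$ with $\|\phi\|<\infty$,
and $Y$ the space of symmetric measurable $f:\Omega\to\R^2$ with $\|f\|_*<\infty$. We
also fix $p$ with $1<p<\frac2{2-\sigma}$. Then $Y$ embeds continuously in
$L^p(\Omega)$, and $W^{2,p}(\Omega)$ embeds compactly in $C(\ol\Omega)$. Equations in
$\Omega$ are meant in the sense of distributions.

\subsection{Chebyshev polynomials and the recurrence}\label{sec:cheb}

The Chebyshev polynomials of the second kind,
$U_{\ell-1}(x)=\prod_{i=1}^{\ell-1}\big(2x-2\cos\frac{\pi i}\ell\big)$, satisfy
$U_\ell=2xU_{\ell-1}-U_{\ell-2}$, with $U_{-1}=0$. Pairing the factors $i$ and $\ell-i$
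shows that $U_{\ell-1}(x)$ equals $P_\ell(4x^2)$ for odd $\ell$ and $2xP_\ell(4x^2)$ for
even $\ell$. Hence
\[
P_{\ell+1}=P_\ell-P_{\ell-1}\quad(\ell\text{ odd}),\qquad
P_{\ell+1}=tP_\ell-P_{\ell-1}\quad(\ell\text{ even}).
\]
Evaluating at $t=ab$, we get
\begin{align*}
a\beta_\ell-\beta_{\ell-1}&=\alpha_1(abP_\ell-P_{\ell-1})+a\alpha_2(P_{\ell-1}-P_{\ell-2})
=\beta_{\ell+1}&&(\ell\ge2\text{ even}),\\
b\beta_\ell-\beta_{\ell-1}&=b\alpha_1(P_\ell-P_{\ell-1})+\alpha_2(abP_{\ell-1}-P_{\ell-2})
=\beta_{\ell+1}&&(\ell\ge3\text{ odd}).
\end{align*}
Together with $\beta_1=\alpha_1$ and $\beta_2=b\alpha_1+\alpha_2$, this is \eqref{rec}.

\section{Proof of the main theorem}\label{sec:proof}

By \eqref{eqW}, the function $v=W_\tau+\phi$ solves \eqref{sing} if and only if
\begin{equation}\label{eqphi}
-\Delta\phi=\cK_\tau\phi+\cN_\tau(\phi)\quad\text{in }\Omega,\qquad
\phi=g_\tau-\tau\quad\text{on }\partial\Omega,
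\end{equation}
where
\begin{gather*}
(\cK_\tau\phi)_i:=\sum_{\ell=1}^ka_{i\ell}K_\ell\phi_\ell,\qquad
\cR_i:=\lambda_ie^{W_i}-\sum_{\substack{1\le\ell\le k\\\ell\equiv i}}K_\ell,\\
\cN_\tau(\phi)_i:=\sum_{j=1}^2a_{ij}\cR_je^{\phi_j}
+\sum_{\ell=1}^ka_{i\ell}K_\ell\big(e^{\phi_\ell}-1-\phi_\ell\big).
\end{gather*}

\begin{proposition}\label{fixed}
There is $R>0$ such that, for $\lambda$ small, \eqref{eqphi} has a solution
$(\phi,\tau)\in X\times\R^2$ with $\|\phi\|+|\tau|\le R$.
\end{proposition}

\begin{proof}
Let $C_0$ be the constant of Proposition \ref{linear} and $C_1$ that of
\eqref{gbound}. Neither depends on $R$, so we may set $R:=C_0(1+C_1)$. The set
\[
\cB:=\{(\phi,\tau)\in X\times\R^2:\ \|\phi\|+|\tau|\le R\}
\]
is closed and convex in $C(\ol\Omega;\R^2)\times\R^2$, and we give it the topology of
this space. Fix $\lambda$ so small that Proposition \ref{linear} applies for all
$|\tau|\le R$ and that $\|\cN_\tau(\phi)\|_*\le1$ on $\cB$. This is possible by Lemmas
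\ref{scales} and \ref{nonlinear}.

For $(\phi,\tau)\in\cB$, let $\cT(\phi,\tau):=(\phi',\tau')\in X\times\R^2$ be the
unique solution of the linear problem
\begin{equation}\label{T}
-\Delta\phi'=\cK_\tau\phi'+\cN_\tau(\phi)\quad\text{in }\Omega,\qquad
\phi'=g_\tau-\tau'\quad\text{on }\partial\Omega.
\end{equation}
Proposition \ref{linear} gives $\|\phi'\|+|\tau'|\le C_0(1+C_1)=R$, so
$\cT(\cB)\subset\cB$.

As $(\phi,\tau)$ ranges over $\cB$, the right-hand side of the equation in \eqref{T}
is bounded in $Y$, by \eqref{K} with $\eta=0$, and the boundary datum is bounded in
$C^2(\partial\Omega)$. Hence $\phi'$ is bounded in $W^{2,p}(\Omega)$ and $\cT(\cB)$ is
relatively compact. If $(\phi^n,\tau^n)\to(\phi,\tau)$ in $\cB$, then by dominated
convergence every limit point of $\cT(\phi^n,\tau^n)$ solves \eqref{T}, and by
uniqueness it equals $\cT(\phi,\tau)$. Thus $\cT$ is continuous. By Schauder's theorem
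it has a fixed point, which solves \eqref{eqphi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v=W_\tau+\phi$ be given by Proposition \ref{fixed}, let $u$ be the corresponding
solution of \eqref{reg}, and put $\rho_i:=\lambda_ih_ie^{u_i}=\lambda_ie^{v_i}$. Since
$|\phi|\le R|x|^\sigma$, the bound \eqref{K} with $\eta=-\sigma/2$ gives
\[
\Big|\rho_i-\sum_{\ell\equiv i}K_\ell\Big|
=\Big|\cR_ie^{\phi_i}+\sum_{\ell\equiv i}K_\ell(e^{\phi_i}-1)\Big|
\le C\|\cR\|_*|x|^{\sigma-2}+C\delta_k^{\sigma/2}|x|^{\sigma/2-2}.
\]
By Lemmas \ref{scales} and \ref{error} the right-hand side tends to $0$ in
$L^1(\Omega)$. By \eqref{K}, $\int_{B_r(0)}K_\ell\to2\pi\beta_\ell$ for every $r>0$.
This proves \eqref{mass}, and shows that $\rho_i$ is bounded in $L^1(\Omega)$.

By \eqref{g}, $v$ stays bounded in $\ol\Omega\setminus B_r(0)$ for every $r>0$, so
$\rho_i\to0$ uniformly there. Therefore, for $x\in\Omega\setminus\{0\}$,
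\[
u_i(x)=\sum_{j=1}^2a_{ij}\int_\Omega G(x,y)\rho_j(y)\,dy
\longrightarrow\sum_{j=1}^2a_{ij}m_j(0)\,G(x,0).
\]
For $q<2$ we have $\sup_y\|G(\cdot,y)\|_{W^{1,q}(\Omega)}<\infty$, so the same formula
bounds $u$ in $W^{1,q}(\Omega)$. Since $v$ is locally bounded in
$\Omega\setminus\{0\}$, interior estimates for \eqref{sing} bound all its derivatives,
and hence those of $u$, locally in $\Omega\setminus\{0\}$. Both convergences in
\eqref{green} follow.
\end{proof}

\section{The error terms}\label{sec:errors}

In this section $\lambda$ is small, $|\tau|\le R$, and $C$ may depend on $R$.

\subsection{The function $\cR$}

\begin{lemma}\label{error}
We have $\|\cR\|_*\le C(\delta_1^\sigma+\lambda_{k+1})$.
\end{lemma}

\begin{proof}
Fix $j\in\{0,\dots,k\}$ and $x\in A_j$. Call an index $\ell\in\{1,\dots,k\}$ \emph{far}
if $\big|\log\frac{|x|}{\delta_\ell}\big|\ge\frac\theta2\log\frac1{\delta_1}$. By Lemma
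\ref{scales}, at most one index is not far, and all indices other than $j$ and $j+1$
are far. By \eqref{sigma} we have $\sigma\le\beta_\ell/2$ and
$2\sigma\le\theta\beta_\ell/4$. So, if $\ell$ is far,
\begin{equation}\label{far}
s_\ell=s_\ell^{1/2}s_\ell^{1/2}\le\delta_1^{\theta\beta_\ell/4}
\Big(\frac{|x|}{\delta_\ell}\Big)^\sigma\le\delta_1^\sigma|x|^\sigma.
\end{equation}
Fix $i\in\{1,2\}$, and let $\ell$ be the element of $\{j,j+1\}$ with $\ell\equiv i$.
All the other bubbles occurring in $\cR_i$ are far, so they contribute at most
$C\delta_1^\sigma|x|^\sigma$ to $|x|^2|\cR_i|$. We estimate what remains by means of
Lemma \ref{shape}.

\emph{Case $1\le\ell\le k$.} Here $\lambda_i|x|^2e^{W_i}=\beta_\ell^2s_\ell\Pi_i$, hence
\[
|x|^2\big|\lambda_ie^{W_i}-K_\ell\big|
=|x|^2K_\ell\,\Big|\prod_{\ell'\ne\ell}(1+s_{\ell'})^{-a_{i\ell'}}-1\Big|
\le C\sum_{\ell'\ne\ell}s_\ell s_{\ell'}\le C\delta_1^\sigma|x|^\sigma.
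\]
In the last step we used \eqref{far} and the fact that one of $\ell,\ell'$ is far.

\emph{Case $\ell=0$.} Here $|x|\le\delta_1$. Since $\sigma\le\alpha_2$ and
$2\sigma\le\theta$, Lemma \ref{scales} gives
\[
\lambda_i|x|^2e^{W_i}\le\frac C{z_0(x)}
=\frac C{z_0(\delta_1)}\Big(\frac{|x|}{\delta_1}\Big)^{\alpha_2}
\le C\delta_1^{\theta-\sigma}|x|^\sigma\le C\delta_1^\sigma|x|^\sigma.
\]

\emph{Case $\ell=k+1$.} Here $\delta_k\le|x|\le\operatorname{diam}\Omega$ and
$\lambda_i|x|^2e^{W_i}\le Cz_{k+1}$. The monomial $|x|^{-\sigma}z_{k+1}$ is largest at
an endpoint of this range. At $\delta_k$ it is at most
$\delta_k^{-\sigma}\delta_1^\theta\le\delta_1^\sigma$, by Lemma \ref{scales}. At
$\operatorname{diam}\Omega$ it is at most $C\lambda_{k+1}$, by \eqref{zend}.
\end{proof}

\subsection{The nonlinear term $\cN_\tau$}

\begin{lemma}\label{nonlinear}
If $\phi\in X$ and $\|\phi\|\le R$, then
$\|\cN_\tau(\phi)\|_*\le C(\delta_k^\sigma+\lambda_{k+1})$.
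\end{lemma}

\begin{proof}
We have $|\phi|\le C$, so the terms $\cR_je^{\phi_j}$ are controlled by Lemma
\ref{error}. Moreover, \eqref{K} with $\eta=-\sigma$ gives
$K_\ell\,|e^{\phi_\ell}-1-\phi_\ell|\le CK_\ell|x|^{2\sigma}\le C\delta_\ell^\sigma|x|^{\sigma-2}$.
\end{proof}

\section{Linear theory}\label{sec:linear}

In this section $\delta_1,\dots,\delta_k$ are arbitrary positive numbers, and $\cK$ is
the operator $\cK_\tau$ built from the corresponding functions $K_\ell$. The parameters
$\lambda$, $\tau$ and $R$ play no role.

\begin{proposition}\label{linear}
There are $\varepsilon_0,C_0>0$ with the following property. Suppose that
$\delta_k\le\varepsilon_0$ and $\delta_\ell/\delta_{\ell+1}\le\varepsilon_0$ for
$1\le\ell<k$. Then, for every $f\in Y$ and every symmetric
$g\in C(\partial\Omega;\R^2)$, there is a unique pair $(\phi,c)\in X\times\R^2$ such that
\begin{equation}\label{lin}
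-\Delta\phi=\cK\phi+f\quad\text{in }\Omega,\qquad\phi=g-c\quad\text{on }\partial\Omega,
\end{equation}
and it satisfies
\begin{equation}\label{est}
\|\phi\|+|c|\le C_0\big(\|f\|_*+\|g\|_\infty\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the statement holds with $\cK$ replaced by $0$.} Set
\[
F(x):=\frac1{2\pi}\int_\Omega\log\frac{|y|}{|x-y|}\,f(y)\,dy.
\]
Then $F$ is continuous and $-\Delta F=f$ in $\Omega$. By scaling, with $e$ a unit vector,
\[
|F(x)|\le\frac{\|f\|_*|x|^\sigma}{2\pi}
\int_{\R^2}\Big|\log\frac{|y|}{|e-y|}\Big|\,|y|^{\sigma-2}\,dy.
\]
The integral converges because $0<\sigma<1$ and the integrand is $O(|y|^{\sigma-3})$ at
infinity. Let $H$ be the harmonic function equal to $g-F$ on $\partial\Omega$. The
maximum principle gives $\|H\|_\infty\le C(\|f\|_*+\|g\|_\infty)$, and the interior
gradient estimate gives $|H(x)-H(0)|\le C\|H\|_\infty|x|$ in $\Omega$. So $c:=H(0)$ and
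$\phi:=F+H-c$ have the required properties. The difference of two solutions is harmonic,
constant on $\partial\Omega$ and zero at the origin, hence it vanishes.

\medskip
\emph{Step 2: every solution of \eqref{lin} satisfies \eqref{est}.} If not, there is a
sequence of solutions, whose index we omit, along which
\[
\delta_k\to0,\qquad\frac{\delta_\ell}{\delta_{\ell+1}}\to0,\qquad
\|\phi\|+|c|=1,\qquad\|f\|_*+\|g\|_\infty\to0.
\]
Fix $\ell\in\{1,\dots,k\}$ and let
$\psi(y):=\delta_\ell^{-\sigma}\phi_\ell(\delta_\ell y)$. It is defined on the domains
$\Omega/\delta_\ell$, which exhaust $\R^2$. We have $|\psi(y)|\le|y|^\sigma$ and, since
$a_{\ell\ell}=2$,
\[
\Big|\Delta\psi+\frac{2\beta_\ell^2|y|^{\beta_\ell-2}}{(1+|y|^{\beta_\ell})^2}\,\psi\Big|
\le C|y|^{\sigma-2}\Big(\|f\|_*+\sum_{j\ne\ell}s_j(\delta_\ell y)\Big).
\]
The right-hand side tends to $0$ locally uniformly in $\R^2\setminus\{0\}$. By interior
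estimates, a subsequence of $\psi$ converges in $C^1_{\rm loc}(\R^2\setminus\{0\})$. The
limit satisfies the hypotheses of Proposition \ref{liouville} with $\beta=\beta_\ell$,
because $\Omega$ is compatible, so it is zero. Consequently
\[
\|K_\ell\phi_\ell\|_*=\sup_y\ \frac{\beta_\ell^2|y|^{\beta_\ell}}{(1+|y|^{\beta_\ell})^2}
\cdot\frac{|\psi(y)|}{|y|^\sigma}\longrightarrow0.
\]
Indeed, the first factor is bounded and vanishes at $0$ and at infinity, while the second
is at most $1$ and tends to $0$ locally uniformly in $\R^2\setminus\{0\}$.

Repeating this for each $\ell$, we get $\|\cK\phi\|_*\to0$ along a subsequence. Step 1,
applied with the datum $\cK\phi+f$, now gives $\|\phi\|+|c|\to0$, a contradiction.

\medskip
\emph{Step 3: existence and uniqueness.} Let $S(f,g)\in X$ be the function $\phi$ of
Step 1, and let $E$ be the Banach space of symmetric functions in $C(\ol\Omega;\R^2)$.
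By \eqref{K} with $\eta=\sigma$, the operator $\cK:E\to Y$ is bounded. Hence
$Q\phi:=S(\cK\phi,0)$ maps $E$ boundedly into $X\cap W^{2,p}(\Omega)$, and $Q$ is compact
on $E$. Problem \eqref{lin} is equivalent to the equation $\phi-Q\phi=S(f,g)$ in $E$. By
Step 2, $I-Q$ is injective, so it is invertible by the Fredholm alternative.
\end{proof}

\appendix
\section{Appendix}\label{sec:appendix}

The following is the form of nondegeneracy that we need (compare \cite{bapa,dem,bp}).
Because of the weight, no kernel is left at all.

\begin{proposition}\label{liouville}
Let $\beta>0$, $0<\sigma<1$ and $\mm\in\N$, with $\beta\notin2\mm\N$. Suppose that $\psi$
is invariant under the rotation of angle $2\pi/\mm$ and satisfies
\[
-\Delta\psi=\frac{2\beta^2|y|^{\beta-2}}{(1+|y|^\beta)^2}\,\psi,\qquad
|\psi(y)|\le|y|^\sigma\qquad\text{in }\R^2\setminus\{0\}.
\]
Then $\psi\equiv0$.
\end{proposition}

\begin{proof}
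By elliptic regularity $\psi$ is smooth in $\R^2\setminus\{0\}$. Put $t=\log|y|$ and
expand $\psi$ in a Fourier series in the angle. Only the modes $n\in\mm\Z$ occur, and
since $\psi$ is real it suffices to consider $n\ge0$. Let
$w(t):=\frac\beta2\tanh\frac{\beta t}2$. The $n$-th coefficient satisfies
\[
\psi_n''=(n^2-2w')\psi_n,\qquad|\psi_n(t)|\le e^{\sigma t}.
\]
Since $w''=-2ww'$, the function $\zeta_n(t):=e^{nt}(n-w(t))$ solves the same equation.

As $t\to-\infty$, both $\psi_n$ and $\psi_n''$ tend to $0$, hence so does $\psi_n'$, while
$\zeta_n$ and $\zeta_n'$ stay bounded. So the Wronskian of $\psi_n$ and $\zeta_n$, which
is constant, vanishes, and $\psi_n=c_n\zeta_n$ for some constant $c_n$.

If $n=0$, then $\zeta_0\to\beta/2\ne0$ as $t\to-\infty$, which forces $c_0=0$. If $n\ge1$,
then $e^{-nt}\zeta_n\to n-\beta/2$ as $t\to+\infty$. This limit is not zero, because
$\beta\notin2\mm\N$. Since $n>\sigma$, we again get $c_n=0$.
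\end{proof}

\begin{thebibliography}{99}

\bibitem{bapa} S.~Baraket and F.~Pacard, Construction of singular limits for a semilinear
elliptic equation in dimension 2, \emph{Calc. Var. Partial Differential Equations} 6
(1998), 1--38.

\bibitem{bp} L.~Battaglia and A.~Pistoia, A unified approach of blow-up phenomena for
two-dimensional singular Liouville systems, \emph{Rev. Mat. Iberoam.} 34 (2018),
1867--1910; arXiv:1607.00427.

\bibitem{dem} M.~del Pino, P.~Esposito and M.~Musso, Nondegeneracy of entire solutions of a
singular Liouville equation, \emph{Proc. Amer. Math. Soc.} 140 (2012), 581--588.

\bibitem{dkm} M.~del Pino, M.~Kowalczyk and M.~Musso, Singular limits in Liouville-type
equations, \emph{Calc. Var. Partial Differential Equations} 24 (2005), 47--81.

\bibitem{gt} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations
of Second Order}, Springer, 2001.

\bibitem{gp} M.~Grossi and A.~Pistoia, Multiple blow-up phenomena for the sinh-Poisson
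equation, \emph{Arch. Ration. Mech. Anal.} 209 (2013), 287--320.

\bibitem{hz} Z.~Hu and M.~Zhu, Blow-up solutions for general Toda systems on Riemann
surfaces, arXiv:2602.04777.

\bibitem{jlw} J.~Jost, C.-S.~Lin and G.~Wang, Analytic aspects of the Toda system. II.
Bubbling behavior and existence of solutions, \emph{Comm. Pure Appl. Math.} 59 (2006),
526--558.

\bibitem{jwyz} J.~Jost, G.~Wang, D.~Ye and C.~Zhou, The blow up analysis of solutions of the
elliptic sinh-Gordon equation, \emph{Calc. Var. Partial Differential Equations} 31 (2008),
263--276.

\bibitem{lwz} C.-S.~Lin, J.~Wei and L.~Zhang, Classification of blowup limits for $SU(3)$
singular Toda systems, \emph{Anal. PDE} 8 (2015), 807--837.

\bibitem{mp} R.~Mazzeo and F.~Pacard, A construction of singular solutions for a semilinear
elliptic equation using asymptotic analysis, \emph{J. Differential Geom.} 44 (1996),
331--370.

\bibitem{mpw} M.~Musso, A.~Pistoia and J.~Wei, New blow-up phenomena for $SU(n+1)$ Toda
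system, \emph{J. Differential Equations} 260 (2016), 6232--6266.

\bibitem{nie1} Z.~Nie, Blowup masses of Toda systems corresponding to the Weyl groups,
arXiv:2503.12360.

\bibitem{nie2} Z.~Nie, Weyl chambers, asymptotic expansions, and blowup analysis of explicit
Toda solutions, arXiv:2610.30767.

\bibitem{pr} A.~Pistoia and T.~Ricciardi, Sign-changing tower of bubbles for a sinh-Poisson
equation with asymmetric exponents, arXiv:1606.07724.

\bibitem{yang} Y.~Yang, \emph{Solitons in Field Theory and Nonlinear Analysis}, Springer,
2001.

\end{thebibliography}

\end{document}
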